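\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\bigskip\noindent{\it #1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PP}{{\bf P}^1}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A polylogarithmic bound for the multiplicities of}
\centerline{\bf primitive roots in families of rational maps}

\bigskip
Gleason observed that for $f_t(z)=z^2+t$ all roots of $f_t^n(0)=0$ are simple. For an arbitrary one-parameter algebraic family $f_t$ of rational maps of degree $d$, with marked points $a$ and $b$, the equations
$$
f_t^n(a(t))=b(t)\qquad\hbox{and}\qquad f_t^n(a(t))=f_t^m(a(t))
$$
can have multiple roots, and the problem is to bound their multiplicities. For the torsion parameters of a section of an elliptic scheme, a differential equation gives a bound independent of $n$ (see [GHT18], [CDMZ22], [UU21]). No such equation is available for a general family. Arnold [A93] and Saleh--Yap [SY26] estimate intersection multiplicities at a given fixed point, whereas here the root changes with $n$. Ghioca, Nguyen and Tucker [GNT18] used Yamanoi's theorem [Y04] to show that simple roots exist. For an individual root, estimates of that kind improve the trivial bound $O(d^n)$ only to $o(d^n)$, and we know of no better general bound in the literature.

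\medskip
In this note we prove the bound $O((\log n)^{2d-2+\varepsilon})$ for every primitive root of either equation, for all complex families and all marked points (see Theorem A). We expect a bound independent of $n$, but we do not prove one. The remark at the end says where the logarithm comes from.

\medskip
The plan of the proof is as follows. After specialization, the orbit at a root consists of algebraic points of small canonical height. Baker's inequality [B06] then shows that, at most Galois conjugates of the root, long initial segments of the orbit have small energy. If the orbit comes very close to the same critical point twice, the two subsequent segments shadow each other, and this costs much energy. Hence there are only $O(\log\log n)$ such returns, and apart from them the orbit is expanding. We follow a shrinking disk of parameters along the orbit. The growth exponent of $f_t^j(a(t))$ on this disk is multiplied by a bounded factor at each return and hardly changes at other times. At the end it bounds the multiplicity.

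\hd{Notations and Terminology.}
A family of degree $d\geq2$ over a variety $S$ is a morphism $f:S\times\PP\to\PP$ such that each $f_t$ has degree $d$. A marked point is a morphism $a:S\to\PP$. We put $a_j(t)=f_t^j(a(t))$. When $S$ is a smooth curve, the multiplicity of a root $t$ of an equation $a=b$ is the vanishing order at $t$ of $w\circ a-w\circ b$, where $w$ is a local coordinate at $a(t)$.

\medskip
Over a field with an absolute value, $\|X\|$ is the Euclidean norm in the archimedean case and the maximum norm otherwise. For $x,y\in\PP$ with lifts $X,Y$, let $[x,y]=|X\wedge Y|/(\|X\|\|Y\|)$. For a rational map $R$ of degree $d$ with homogeneous lift $F$, put
\begin{gather*}
G(X)=\lim_k d^{-k}\log\|F^k(X)\|,\qquad
u(x)=G(X)-\log\|X\|-\frac{\log|\Res F|}{2d(d-1)},\\
g(x,y)=-\log[x,y]+u(x)+u(y).
\end{gather*}
The energy $E(Z)$ of a finite set $Z$ is the sum of $g(x,y)$ over ordered pairs of distinct points of $Z$. Over a number field, $h$ is the absolute logarithmic height, $\hat h_R$ is the canonical height, and $n_v$ are the normalized local degrees. We have $|\hat h_R-h|\leq C_d(h(R)+1)$ and, by the product formula, $\sum_vn_vg_v(x,y)=\hat h_R(x)+\hat h_R(y)$ for $x\neq y$ (see [CS93], [BR06]).

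\medskip
Over $\bf C$, $\omega$ is the Fubini--Study form of mass $1$ and $\#$ denotes the spherical derivative. A unitary coordinate at $x$ is a rotation of the sphere that sends $x$ to $0$. We use three standard facts.
\begin{itemize}
\item The function $u$ is locally H\"older continuous in $(R,x)$.
\item The measure $\mu_R=\omega+dd^cu$ satisfies $\int g(x,y)\,d\mu_R(y)=0$ ([D03], [BR06]). Hence $\langle\nu,\nu'\rangle=\iint g\,d\nu\,d\nu'$ is positive semidefinite on signed measures with continuous potentials.
\item With $c$ running over the $2d-2$ critical points, counted with multiplicity,
\begin{equation}
\log R^\#(z)=L-\sum_cg(z,c)+2u(R(z))-2u(z)\label{lyap}
\end{equation}
(see [O15]). Here $L$ is the Lyapunov exponent of $\mu_R$, and $L\geq\lambda:=\frac12\log d$.
\end{itemize}
For a family we write $u_t$ for the function $u$ of $f_t$. The bifurcation current $T_a$ of a marked point is the positive current which satisfies
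\begin{equation}
d^jT_a=a_j^*\omega+dd^c\big(u_t(a_j(t))\big)\qquad(j\geq0).\label{bif}
\end{equation}
On a quasi-projective curve $T_a$ is a measure, and it is nonzero if the degrees of the maps $a_j$ are unbounded ([D16], [GV19]).

\hd{Theorem A.}
Let $f$ be a family of degree $d\geq2$ over a smooth irreducible quasi-projective complex curve, let $a,b$ be marked points, and let $\varepsilon>0$. There is a constant $C$ with the following property. Let $n\geq2$, let $\beta$ be one of $b,a_0,\dots,a_{n-1}$, and assume $\beta\not\equiv a_n$. If $t$ is a root of $a_n=\beta$ at which $a_0(t),\dots,a_{n-1}(t)$ are distinct, then its multiplicity is at most
$$
C(\log n)^{2d-2+\varepsilon}.
$$

The distinctness holds if $n$ is the first time at which the orbit meets $b(t)$. It also holds if $a(t)$ has exact preperiod $m$ and exact period $n-m$. In particular, the theorem bounds the order of contact of a fixed curve of rational maps with the locus where a marked critical point has exact period $n$, unless the curve lies in that locus. The hypothesis cannot be dropped, as $f_t(z)=z^2$, $a(t)=t$, $b=0$ shows.

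\bigskip
We now prove Theorem A. The first two lemmas will be used to choose a Galois conjugate of the root. Lemma 1 is a consequence of Baker's inequality [B06]. We include his determinant argument because we need the dependence of the constant on the map.

\hd{Lemma 1.}
Let $R$ be defined over a number field $K'$, and let $Z\subset\PP(K')$ have $N\geq2$ points. Suppose that $h(R)\leq H$ and $\sum_{z\in Z}\hat h_R(z)\leq H$. Then the average of $\max(0,E_\sigma(Z))$ over the embeddings $\sigma:K'\to\bf C$ is at most $C(d,H)N\log N$.

\hd{Proof.}
At a place $v$, scale $F$ so that its largest coefficient has absolute value $1$. Put $\theta_v=\log^+|\Res F|_v^{-1}$, increased by $1$ if $v$ is archimedean. Then $|G(X)-\log\|X\||\leq C_d\theta_v$ and $\sum n_v\theta_v\leq C(d,H)$. We show that
\begin{equation}
E_v(Z)\geq-C_d\,\theta_vN\log N.\label{baker}
\end{equation}
For $N<d$ this is trivial. The quantity $E_v(Z)/(N(N-1))$ is the average of the corresponding quantities for the subsets of any given size at least $2$. So we may assume $N=d^k$.

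Write $F^i=(F^i_0,F^i_1)$ for the iterates of $F$. The $N$ forms
$$
\prod_{i=0}^{k-1}(F_0^i)^{e_i}(F_1^i)^{d-1-e_i}\qquad(0\leq e_i\leq d-1)
$$
are a basis of the forms of degree $N-1$ whenever $\Res F\neq0$, in any characteristic. This follows by induction on $k$ from $R_*{\cal O}(d-1)\cong{\cal O}^{\oplus d}$, which holds because $R_*{\cal O}(-1)$ has no cohomology. Since the resultant is irreducible, the determinant of these forms with respect to the monomials is $\pm(\Res F)^e$. Comparing degrees in the coefficients of $F$ gives
$$
2e=\frac{N(N-1)}{d(d-1)}-\frac{Nk}d.
$$
At a vector $X$, each form has absolute value at most $\exp((N-1)G(X)+C_dk\theta_v)$. Evaluate the forms at lifts $X_1,\dots,X_N$ of the points of $Z$ and estimate the determinant. We obtain
$$
2e\log|\Res F|+\sum_{i\neq j}\log|X_i\wedge X_j|\leq2(N-1)\sum_iG(X_i)+C_d\theta_vN\log N.
$$
Thus $E_v(Z)\geq-\frac{Nk}d\log|\Res F|-C_d\theta_vN\log N$, which gives (\ref{baker}). The lemma follows from (\ref{baker}) and $\sum_vn_vE_v(Z)\leq2(N-1)H$.

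\medskip
A sharper form of the next lemma is due to De Th\'elin, Gauthier and Vigny [DGV21]. The form we need has a short proof.

\hd{Lemma 2.}
For a family over a complex curve and $T_a$-almost every $t$, we have $a_j^\#(t)>d^{j/5}$ for all large $j$.

\hd{Proof.}
We work in a relatively compact coordinate disk. Put $\psi=\log(1+(a_j^\#)^2)$ and $B=\frac j2\log d$. Then $0\leq\psi\leq Cj$, and a local lift of $a_j$ shows that $dd^c\psi\geq-4a_j^*\omega$. The maximum of $\psi$ and a constant satisfies the last inequality as well. By (\ref{bif}), $a_j^*\omega$ has local mass $O(d^j)$. Hence $\max(\psi,B)$ and $\max(\psi,B+1)$ have Laplacians of local total variation $O(d^j)$ and gradients of local $L^1$ norm $O(d^j)$. For a smooth cutoff function $\theta\geq0$, the function
$$
\chi=\theta\cdot\big(\max(\psi,B+1)-\max(\psi,B)\big)
$$
therefore has a Laplacian of total variation $O(d^j)$. It equals $\theta$ where $\psi\leq B$ and vanishes where $\psi\geq B+1$.

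Approximate $u_t(z)$ to within $C\delta^\alpha$ by a function of $(t,z)$ of $C^2$ norm $O(\delta^{-2})$, where $\alpha$ is a H\"older exponent. Insert this in (\ref{bif}) and integrate the error by parts. We get
$$
d^j\int\chi\,dT_a\leq C\delta^{-2}e^B+C\delta^\alpha d^j.
$$
With $\delta=d^{-j/8}$, the integrals $\int\chi\,dT_a$ are summable in $j$. The Borel--Cantelli lemma finishes the proof.

\medskip
We also use the height inequality and the equidistribution theorem of Yuan and Zhang for non-degenerate subvarieties [YZ21, \S\S1.3--1.4 and Chapter 6], in the following case. Let $S$ be a smooth quasi-projective variety of dimension $r+1$ over a number field $K\subset\bf C$. Let a family $f$, a marked point $a$ and a morphism $\xi:S\to{\bf G}_m^r$ be defined over $K$. Put
$$
\hat h(p)=\hat h_{f_p}(a(p))+\sum_ih(\xi_i(p)),\qquad
\mu=\Big(T_a+\sum_idd^c\log^+|\xi_i|\Big)^{r+1}.
$$
The condition $\mu\neq0$ says that the graph of $(a,\xi)$ is non-degenerate for the product of $f$ with $r$ copies of the $d$-th power map. Under this condition:
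\begin{itemize}
\item[(YZ1)] For a height $h$ coming from a projective embedding of $S$, there is $c>0$ such that $\hat h\geq ch-1$ on a nonempty Zariski open set.
\item[(YZ2)] If $\hat h(p_k)\to0$ and each proper subvariety contains only finitely many $p_k$, then the Galois orbits of the $p_k$ over $K$ equidistribute to $\mu$, normalized to have mass $1$.
\end{itemize}

\bigskip
Assume from now on that Theorem A fails for some $\varepsilon$. Fix $\eta\leq1/20$ such that $1/\eta$ is a positive integer and
$$
\kappa:=\frac{2d-2}{\log_2(2-14\eta)}<2d-2+\varepsilon.
$$
There are roots $t_k$ of equations $a_{n_k}=\beta_k$ as in the theorem, whose multiplicities $Q_k$ satisfy
\begin{equation}
Q_k/(\log n_k)^\kappa\to\infty.\label{contra}
\end{equation}
Each $n$ gives finitely many roots, and each $t$ occurs for at most two values of $n$. So $n_k\to\infty$, and we may assume that the $t_k$ are distinct. Since $Q_k\leq\deg a_{n_k}+\deg\beta_k$, the degrees of the $a_j$ are unbounded.

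\medskip
We first replace the $t_k$ by algebraic points. Spread out $f,a,b$ over a smooth family $S\to V$ of geometrically irreducible curves, defined over a number field $K\subset\bf C$. Here $V$ is smooth and geometrically irreducible of dimension $r\geq0$, and the given curve is the fibre over a $\overline{\bf Q}$-generic point of $V({\bf C})$. After shrinking, which discards finitely many $t_k$, the family $f$ has a global homogeneous lift and there is an \'etale map $\xi:V\to{\bf G}_m^r$.

By (\ref{bif}), $T_a\wedge T_a=0$. Hence $\mu$ is a constant multiple of the integral of the bifurcation measures of the fibres against the pullback by $\xi$ of the Haar measure of the compact torus. Almost every fibre is $\overline{\bf Q}$-generic, and on such a fibre the degrees of the $a_j$ are unbounded. So $\mu\neq0$. We normalize its mass to be $1$.

Let $Y_k\subset S$ be the $\overline{\bf Q}$-Zariski closure of $t_k$. It is a hypersurface which is generically finite over $V$, and we may assume that the $Y_k$ are distinct. On a dense Zariski open subset of $Y_k$, the points $a_0,\dots,a_{n_k-1}$ are distinct and the equation $a_{n_k}=\beta_k$ has multiplicity $Q_k$ along the fibre. The points of this subset at which $\xi$ is torsion are Zariski dense in $Y_k$. There are only countably many $\overline{\bf Q}$-subvarieties of $S$. We can therefore choose such points $p_k\in Y_k$ so that each proper subvariety of $S$ contains only finitely many of them.

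If $\beta_k$ is some $a_m$, then $\hat h(p_k)=0$. If $\beta_k=b$, then
$$
\hat h(p_k)=d^{-n_k}\hat h_{f_{p_k}}(b(p_k))\leq Cd^{-n_k}(h(p_k)+1).
$$
By (YZ1), $h(p_k)$ is bounded. Hence $\hat h(p_k)\to0$ and (YZ2) applies. Moreover, for some $H$ independent of $k$,
\begin{equation}
h(f_{p_k})\leq H,\qquad\sum_{j<n_k}\hat h_{f_{p_k}}(a_j(p_k))\leq H.\label{heights}
\end{equation}

\medskip
Fix a Hermitian metric on $S({\bf C})$ and a relatively compact open set $\Omega$ with $\mu(\Omega)>3/4$. Derivatives of $a_j$ are taken along the fibres. From now on $J$ is a sufficiently large integer and $k$ is sufficiently large in terms of $J$. The constants $C$ do not depend on $J$ or $k$.

Write $n=n_k$ and $\beta=\beta_k$. For a conjugate $p$ of $p_k$ over $K$, put
$$
R=f_p,\qquad z_j=a_j(p),\qquad Z_N=\{z_0,\dots,z_{N-1}\},\qquad y_j=j^{1-4\eta}.
$$
The point $p$ is again a root of multiplicity $Q_k$ on its fibre. Let $\cal N$ consist of $n$ and the numbers $i^{1/\eta}$, $i\in\bf N$, that lie in $[J,n]$.

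When $\beta=a_m$, the point $z_m$ has exact period $n-m$. Use the coordinate $\zeta=z-z_m$, or $\zeta=1/z$ if $z_m=\infty$, and write
$$
R^{n-m}(\zeta)-\zeta=\gamma_0\zeta^\nu+\cdots,\qquad\gamma_0\neq0.
$$
Then $\nu\leq2d-1$, because each of the $\nu-1$ cycles of petals attracts a critical point [M06, \S10].

\hd{Claim 1.}
Some conjugate $p$ has the following properties.
\begin{itemize}
\item[(a)] $p\in\Omega$, and $a_j^\#(p)>d^{j/5}$ for $J\leq j\leq J^2$.
\item[(b)] $E(Z_N)\leq N^{1+2\eta}$ for all $N\in\cal N$.
\item[(c)] $[z_j,c]>e^{-y_j}$ whenever $n-n^{1-5\eta}\leq j<n$ and $c\neq z_j$ is a critical point of $R$.
\item[(d)] If $\beta=a_m$, then $|\gamma_0|\geq n^{-(n-m)}$.
\end{itemize}

Condition (a) defines an open set. For large $J$ its $\mu$-measure exceeds $2/3$, by Lemma 2 on the fibres. By (YZ2), more than half of the conjugates satisfy (a).

For the other conditions we use Markov's inequality. Restricting to the embeddings that fix $K$ costs only the factor $[K:{\bf Q}]$. By (\ref{heights}) and Lemma 1, the proportion of conjugates violating (b) is at most $C\sum_{N\in\cal N}N^{-2\eta}\log N$, which is small for large $J$. The $z_j$ and the critical points have bounded height, so the average of $\log(1/[z_j,c])$ is bounded when $z_j\neq c$. Hence the proportion violating (c) is $O(n^{1-5\eta}/y_n)=O(n^{-\eta})$.

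Finally, the Taylor coefficients of $R$ of order at most $2d-1$ at the points of the cycle have bounded height. The number $\gamma_0$ is an integer polynomial in them. Its degree in the coefficients at any one point is at most $2d-1$, and the sum of the absolute values of its coefficients is at most $C^{n-m}$. So $h(\gamma_0)\leq C(n-m)$, and the proportion violating (d) is $O(1/\log n)$. This proves Claim 1.

\bigskip
We fix such a $p$. The rest of the argument is complex analysis, with $R$ in a fixed compact set of maps. Let $\alpha\leq1$ be a H\"older exponent of $u$ on that set. The next lemma uses the regularization method of Favre and Rivera-Letelier [FR06].

\hd{Lemma 3.}
Let $N\geq2$, $\#Z\leq N$ and $E(Z)\leq N^{1+2\eta}$. Put $\delta=N^{-1/\alpha}$ and $g_\delta(x,y)=-\log([x,y]+2\delta^2)+u(x)+u(y)$. Then
\begin{equation}
\sum_{x,y\in Z,\ x\neq y}\log^+\frac\delta{[x,y]}\leq CN^{1+2\eta},\label{pairs}
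\end{equation}
and for every $c\in\PP$,
\begin{equation}
\Big|\sum_{x\in Z}g_\delta(x,c)\Big|\leq CN^{1/2+\eta}\log N.\label{pot}
\end{equation}

\hd{Proof.}
Let $\rho$ be $\delta$ or $\delta^2$. Let $m_x$ be the uniform probability measure on the circle of radius $\rho$ in a unitary coordinate at $x$. Jensen's formula gives $\int\log[x',y]\,dm_x(x')\geq\log\max(\rho,[x,y])-\rho^2$. Together with the triangle inequality and the H\"older continuity of $u$, this yields
$$
-\log([x,y]+2\rho)-\frac CN\leq\langle m_x,m_y\rangle-u(x)-u(y)\leq-\log\max(\rho,[x,y])+\frac CN.
$$
For $m_Z=\sum_{x\in Z}m_x$ we obtain
$$
0\leq\langle m_Z,m_Z\rangle\leq E(Z)-\sum_{x\neq y}\log^+\frac\rho{[x,y]}+CN\log N.
$$
This proves (\ref{pairs}). Since $\langle m_c,m_c\rangle\leq C\log N$, the Cauchy--Schwarz inequality gives $|\langle m_Z,m_c\rangle|\leq CN^{1/2+\eta}\log N$. For $\rho=\delta^2$ we have $g_\delta(x,c)\leq\langle m_x,m_c\rangle+C/N$. For $\rho=\delta$ we have $g_\delta(x,c)\geq\langle m_x,m_c\rangle-C/N$. These two inequalities give (\ref{pot}).

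\medskip
For $J\leq j<n$, let $e_j$ be the number of critical points $c$, counted with multiplicity, such that $[z_j,c]\leq e^{-y_j}$. We call $j$ {\it deep} if $e_j>0$, and we put $D_j=\sum_{J\leq i<j}e_i$. Setting aside the closest returns to critical points is a device that goes back to [DPU96].

\hd{Claim 2.}
For $J\leq i\leq j\leq n$ we have $2^{D_j}\leq C(\log j)^\kappa$ and
\begin{equation}
\sum_{i\leq\ell<j,\ \ell\ {\rm not\ deep}}\log R^\#(z_\ell)\geq\lambda(j-i)-Cj^{1-\eta}\log j.\label{expand}
\end{equation}

Suppose that $J\leq i<j<n-n^{1-5\eta}$ are deep on account of the same critical point, and that $j\leq i^{2-14\eta}$. Then $[z_i,z_j]\leq2e^{-y_i}$. Since $R$ is uniformly Lipschitz,
$$
[z_{i+\ell},z_{j+\ell}]\leq e^{-y_i/2}\qquad(0\leq\ell\leq i^{1-5\eta}).
$$
These are distinct pairs of distinct points of $Z_N$, for some $N\in\cal N$ with $N\leq3j$. By (\ref{pairs}),
$$
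\tfrac13\,i^{2-9\eta}\leq Cj^{1+2\eta}\leq Ci^{2-10\eta},
$$
which is false for large $J$. So successive deep times $i<j$ of one critical point satisfy $j>i^{2-14\eta}$, as long as $j<n-n^{1-5\eta}$. By (c) and the distinctness of the $z_j$, each critical point has at most one further deep time. Therefore
$$
D_j\leq(2d-2)\Big(2+\frac{\log\log j}{\log(2-14\eta)}\Big),
$$
which is the first assertion.

To prove (\ref{expand}), let $N'\geq i$ and $N\geq j$ be the least such elements of $\cal N$. They exceed $i$ and $j$ by $O(j^{1-\eta})$. Put $\delta=N^{-1/\alpha}$, apply (\ref{pot}) to $Z_{N'}$ and $Z_N$, and subtract. Each value of $g_\delta$ is $O(\log j)$, and there are $O(\log\log j)$ deep times. So the sum of $g_\delta(z_\ell,c)$ over the indices in (\ref{expand}) is $O(j^{1-\eta}\log j)$ for each critical point $c$.

Next,
$$
g(z_\ell,c)-g_\delta(z_\ell,c)\leq\log^+\frac\delta{2[z_\ell,c]}+4\delta,
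$$
and the first term on the right is at most $y_j$ when $\ell$ is not deep. By (\ref{pairs}), the number of $\ell<N$ for which this term exceeds $x>0$ is at most $1+C(N^{1+2\eta}/x)^{1/2}$. Integrating over $0<x<y_j$, we see that the sum of these differences is at most
$$
y_j+C(N^{1+2\eta}y_j)^{1/2}+4\leq Cj^{1-\eta}.
$$
Now sum (\ref{lyap}). The terms involving $u$ telescope to $O(D_j+1)$, and (\ref{expand}) follows. This proves Claim 2.

\bigskip
Let $\tau$ be a local coordinate at $p$ on its fibre, obtained by translation from one of finitely many charts covering $\overline\Omega$. Let $w_j$ be a unitary coordinate at $z_j$, with $w_n=w_m$ if $\beta=a_m$. Put
$$
\varphi_j(\tau)=w_j(a_j(\tau)),\qquad M_j(r)=\log\sup_{|\tau|\leq e^r}|\varphi_j(\tau)|.
$$
For a nonzero holomorphic function, the logarithm of the maximum modulus is convex in $r$ by Hadamard's theorem. All its slopes are at least the vanishing order at $0$. So we can bound a vanishing order by bounding a slope.

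\hd{Claim 3.}
There are numbers $0>r_J>\dots>r_n$ and $2=q_J\leq\dots\leq q_n$ such that, with $s_j=-M_j(r_j)$, the following hold for $J\leq i\leq j\leq n$.
\begin{itemize}
\item[(i)] $s_j\geq2dy_j$, and the slopes of $M_j$ on $(-\infty,r_j]$ are at most $q_j$.
\item[(ii)] $q_j\leq C(\log j)^\kappa$.
\item[(iii)] $s_j\leq(J+j^{1-\eta})(\log j)^C$.
\item[(iv)] $q_j(r_i-r_j)\geq\lambda(j-i)-(J+j^{1-\eta})(\log j)^C$.
\end{itemize}
In particular,
\begin{equation}
s_j\leq j^{1-\eta/2}\quad\hbox{and}\quad r_j\leq-j^{1-\eta/4}\qquad\hbox{for }j\geq J^2.\label{vert}
\end{equation}

We have $|\varphi_J|\leq1$ for $|\tau|\leq e^{-CJ}$. Hence $\varphi_J(\tau)=\varphi_J'(0)\tau+O(e^{2CJ}|\tau|^2)$, where $|\varphi'_J(0)|\geq1$ by (a). So we can start with $q_J=2$ and $r_J=-C'J$ for a large constant $C'$. Then $J\leq s_J\leq C'J$.

For the step from $j$ to $j+1$, put $h_j=1$ if $j$ is deep and $h_j=j^{-2}$ otherwise. Put $s'_{j+1}=-M_{j+1}(r_j-h_j)$. We shall show that the slopes of $M_{j+1}$ on $(-\infty,r_j-h_j]$ are at most $q_{j+1}$, where
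\begin{equation}
\begin{array}{lll}
q_{j+1}=q_j+j^{-2},&s'_{j+1}\leq s_j-\log R^\#(z_j)+j^{-3/2}&(j\hbox{ not deep}),\\[3pt]
q_{j+1}=(e_j+1)q_j+C_0,&s'_{j+1}\leq2d\,s_j&(j\hbox{ deep}).
\end{array}\label{rec}
\end{equation}
We then take for $r_{j+1}$ the largest $r\leq r_j-h_j$ with $M_{j+1}(r)\leq-2dy_{j+1}$. Thus $s_{j+1}=\max(s'_{j+1},2dy_{j+1})$, and (i) holds at $j+1$.

\medskip
We first check that (\ref{rec}) for the steps before $j$ implies (ii)--(iv) at $j$, with constants independent of $j$. A deep step $\ell$ multiplies $q_\ell+C_0$ by at most $2^{e_\ell}$, and the other increments are summable. So (ii) follows from Claim 2.

During a run of steps that are not deep, $s_\ell$ increases by at most $Cj^{1-\eta}\log j$. To see this, apply (\ref{expand}) from the last index at which $s_\ell=2dy_\ell$, or from the start of the run if there is none. Each of the $O(\log\log j)$ deep steps multiplies $s_\ell$ by at most $2d$. This gives (iii).

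The slope bound gives $q_j(r_\ell-r_{\ell+1})\geq s_{\ell+1}-s'_{\ell+1}$. Summing, we get
$$
q_j(r_i-r_j)\geq s_j-s_i+\sum_{i\leq\ell<j}(s_\ell-s'_{\ell+1}).
$$
Now (iv) follows from (\ref{rec}), (\ref{expand}) and (iii).

\medskip
It remains to prove the slope bound and (\ref{rec}) at $j$, given (i)--(iv) at $j$. Let $R_j=w_{j+1}\circ R\circ w_j^{-1}$. This function is holomorphic and bounded by $1$ on a disk of fixed radius. For $|\tau|\leq e^{r_j}$,
\begin{equation}
\varphi_{j+1}(\tau)=R_j(\varphi_j(\tau))+O(|\tau|).\label{step}
\end{equation}
Let $M^*(r)$ be the logarithm of the maximum modulus of $R_j\circ\varphi_j$ on $|\tau|\leq e^r$, where $r\leq r_j$.

If $j$ is not deep, then $|R_j'(0)|=R^\#(z_j)\geq C^{-1}e^{-(2d-2)y_j}$, while $|\varphi_j|\leq e^{-2dy_j}$. By Taylor's formula,
\begin{equation}
M^*(r)=M_j(r)+\log R^\#(z_j)+O(e^{-y_j}).\label{regular}
\end{equation}

If $j$ is deep, we use instead
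\begin{equation}
M^*(r)=M_j(r)+\sum_c\log\big([z_j,c]+e^{M_j(r)}\big)+O(1).\label{deep}
\end{equation}
To prove this, let $X$ be a compact connected set containing $z_j$ on which $\max|w_j|=\rho$ is small. For any points $x_1,\dots,x_l$ with $l\leq2d$, the set $X$ contains a point at distance at least $\rho/C$ from all of them. Hence
$$
\max_{x\in X}\prod_i[x,x_i]\asymp\prod_i([z_j,x_i]+\rho).
$$
Now $[R(x),R(z_j)]$ is uniformly comparable to such a product, taken over the preimages of $R(z_j)$. So, with $\rho=e^{M_j(r)}$, the maximum of $|R_j|$ on the image under $\varphi_j$ of $|\tau|\leq e^r$ is comparable to its maximum on $|w|\leq\rho$. The latter lies between $\frac\rho2\max_{|w|\leq\rho/2}|R_j'|$ and $\rho\max_{|w|\leq\rho}|R_j'|$. Since $R^\#(x)\asymp\prod_c[x,c]$, we obtain (\ref{deep}).

We next show that the error in (\ref{step}) is negligible for $r_j-h_j\leq r\leq r_j$. If $j<J^2$, then (a) and Cauchy's inequality give $M_{j+1}(r)\geq r+y_j$. If $j\geq J^2$, then (\ref{regular}), (\ref{deep}) and (\ref{vert}) give
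$$
M^*(r)\geq2dM_j(r)\geq-2d(s_j+q_j)\geq r+y_j.
$$
In either case $M_{j+1}=M^*+O(e^{-y_j})$ on this interval.

If $j$ is not deep, $M_{j+1}$ therefore increases across the interval by at most $q_jh_j+O(e^{-y_j})$. If $j$ is deep, it increases by at most $(e_j+1)q_j+C_0$. Indeed, a critical point with $[z_j,c]>e^{-y_j}$ contributes at most $\log2$ to the increase in (\ref{deep}). Convexity now gives the slope bounds. Evaluating (\ref{regular}) and (\ref{deep}) at $r_j-h_j$ gives the bounds for $s'_{j+1}$, because $q_j\leq C(\log j)^\kappa$ and $s_j\geq y_j$. This proves Claim 3.

\hd{Final Step in the Proof of Theorem A.}
The multiplicity $Q_k$ is the vanishing order at $0$ of $\varphi_n-w_n\circ\beta$. By (\ref{vert}), $M_n\geq-2n^{1-\eta/2}$ on $[r_n-1,r_n]$.

Suppose that $\beta=b$, or that $\beta=a_m$ with $m<J$. Then for $|\tau|\leq e^{r_n}$,
$$
|w_n\circ\beta|\leq e^{CJ}|\tau|\leq\exp(CJ-n^{1-\eta/4}).
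$$
Suppose next that $\beta=a_m$ with $m\geq J$ and $n-m\geq n^{1-\eta/3}$. The slopes of $M_m$ are at least $1$, so (ii) and (iv) give
$$
M_m(r_n)\leq-(r_m-r_n)\leq-n^{1-\eta/3}(\log n)^{-C}.
$$
In both cases the logarithm of the maximum modulus of $\varphi_n-w_n\circ\beta$ is $M_n+o(1)$ on $[r_n-1,r_n]$. Hence $Q_k\leq q_n+1$.

There remains the case $\beta=a_m$ with period $P=n-m<n^{1-\eta/3}$. Write
$$
\Phi(w)=w_m\circ R^P\circ w_m^{-1}(w)-w=\gamma w^\nu+\cdots.
$$
Since $|d\zeta/dw_m|\geq1$ at $z_m$, condition (d) gives $|\gamma|\geq|\gamma_0|\geq n^{-P}$. Also $|\Phi|\leq2$ on $|w|\leq e^{-CP}$. Put $A=n^{1-\eta/3}(\log n)^2$. Then $\Phi(w)=\gamma w^\nu(1+o(1))$ for $|w|\leq e^{-A}$.

By (\ref{vert}) there is $r\leq r_m$ with $M_m(r)=-A$. For $|\tau|\leq e^r$,
$$
\varphi_n-\varphi_m=\Phi\circ\varphi_m+O(e^{CP}|\tau|).
$$
On $[r-1,r]$, the logarithm of the maximum modulus of the first term is $\log|\gamma|+\nu M_m+o(1)\geq-CA$. That of the second term is at most $CP-m^{1-\eta/4}$, which is much smaller. Hence $Q_k\leq\nu q_m+1$.

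In all cases $Q_k\leq(2d-1)q_n+1\leq C(\log n)^\kappa$. This contradicts (\ref{contra}). Q.E.D.

\hd{Remark.}
The proof bounds the multiplicity by $C\,2^{D_n}$, so the logarithm comes only from the deep times. The energy estimate allows each critical point one deep time between $j$ and roughly $j^2$. A uniform bound for $D_n$ at some conjugate satisfying Claim 1 would give a bound independent of $n$ in Theorem A. We have not been able to prove such a bound.

\hd{References.}
\medskip

{\parindent=0pt\parskip=5pt
[A93] V. I. Arnold, Bounds for Milnor numbers of intersections in holomorphic dynamical systems, in: Topological Methods in Modern Mathematics, Publish or Perish, 1993, 379--390.

[B06] M. Baker, A lower bound for average values of dynamical Green's functions, Math. Res. Lett. 13 (2006), 245--257.

[BR06] M. Baker and R. Rumely, Equidistribution of small points, rational dynamics, and potential theory, Ann. Inst. Fourier 56 (2006), 625--688.

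[CS93] G. Call and J. Silverman, Canonical heights on varieties with morphisms, Compositio Math. 89 (1993), 163--205.

[CDMZ22] P. Corvaja, J. Demeio, D. Masser and U. Zannier, On the torsion values for sections of an elliptic scheme, J. reine angew. Math. 782 (2022), 1--41.

[D03] L. DeMarco, Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity, Math. Ann. 326 (2003), 43--73.

[D16] L. DeMarco, Bifurcations, intersections, and heights, Algebra Number Theory 10 (2016), 1031--1056.

[DPU96] M. Denker, F. Przytycki and M. Urba\'nski, On the transfer operator for rational functions on the Riemann sphere, Ergodic Theory Dynam. Systems 16 (1996), 255--266.

[DGV21] H. De Th\'elin, T. Gauthier and G. Vigny, Parametric Lyapunov exponents, Bull. London Math. Soc. 53 (2021), 660--672.

[FR06] C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, Math. Ann. 335 (2006), 311--361.

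[GV19] T. Gauthier and G. Vigny, The geometric dynamical Northcott and Bogomolov properties, arXiv:1912.07907.

[GHT18] D. Ghioca, L.-C. Hsia and T. Tucker, A variant of a theorem by Ailon--Rudnick for elliptic curves, Pacific J. Math. 295 (2018), 1--15.

[GNT18] D. Ghioca, K. Nguyen and T. Tucker, Squarefree doubly primitive divisors in dynamical sequences, Math. Proc. Cambridge Philos. Soc. 164 (2018), 551--572.

[M06] J. Milnor, Dynamics in One Complex Variable, third edition, Princeton University Press, 2006.

[O15] Y. Okuyama, Quantitative approximations of the Lyapunov exponent of a rational function over valued fields, Math. Z. 280 (2015), 691--706.

[SY26] S. Saleh and J. W. Yap, Degree growth of iterates of curves and likely intersections, arXiv:2609.20580.

[UU21] D. Ulmer and G. Urz\'ua, Bounding tangencies of sections on elliptic surfaces, Int. Math. Res. Not. 2021, 4768--4802.

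[Y04] K. Yamanoi, The second main theorem for small functions and related problems, Acta Math. 192 (2004), 225--294.

[YZ21] X. Yuan and S.-W. Zhang, Adelic line bundles on quasi-projective varieties, arXiv:2105.13587.
\par}

\end{document}
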